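\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vx}{\ve_x}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\Px}{\mathcal P(X)}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbf V}

\title{Nearly hyperharmonic majorants\\ without measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\W)$ be a balayage space and $\vp\colon X\to[0,\infty]$. Let $N_\vp$ be the least nearly hyperharmonic majorant of $\vp$, and let $M_\vp(x)$ and $M'_\vp(x)$ be the suprema of the upper integrals of $\vp$ over the representing measures and over the harmonic measures for $x$, respectively. Hansen and Netuka proved that
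\[
 M_\vp=N_\vp=\vp\vee\hat N_\vp=\vp\vee M'_\vp
\]
if $\vp$ is universally measurable up to a polar set. We show that $\vp$ may be arbitrary on a semipolar set and at all non-polar points. Our main result is that the formula for completely arbitrary $\vp$ is independent of ZFC. There is a model of set theory in which it holds for every function on every balayage space, whereas under the continuum hypothesis it fails for the Laplace equation. The same is true for the corresponding formula with Jensen measures.

The proof combines a construction of random extreme representing measures having absolutely continuous moments with a forcing argument related to work of Ros{\l}anowski and Shelah.
\end{abstract}

\section{Representing measures, semipolar sets and non-polar points}

Let $(X,\W)$ be a balayage space \cite{BH}. We adopt the notation of \cite{HN1}, whose results are quoted by their numbers in the arXiv version. Thus $\Px$ is the cone of continuous real potentials, $\U_c$ is the family of relatively compact open sets, and $\hat\vp$ is the greatest lower semicontinuous minorant of $\vp$. Further, $R_\vp:=\inf\{w\in\W\colon w\ge\vp\}$ and $R_w^A:=R_{w1_A}$, and the measures $\vx^A$, $\hat\ve_x^A$ represent $w\mapsto R_w^A(x)$, $w\mapsto\hat R_w^A(x)$. Dividing $\W$ by a strictly positive continuous member, we may and do assume that $1\in\W$.

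For a finite measure $\nu$ we write $\nu(f)$ for the integral and
\[
 \nu^\ast(\vp):=\inf\{\nu(f)\colon f\ge\vp,\ f\text{ Borel}\}
\]
for the upper integral, which commutes with increasing limits. The norm $\|\cdot\|$ is total variation. Given a finite measure $\sigma$, every $\vp\ge0$ has a \emph{$\sigma$-envelope}, that is, a Borel majorant $f$ such that every other Borel majorant is $\ge f$ $\sigma$-a.e. Then $\nu^\ast(\vp)=\nu(f)$ for all $\nu\ll\sigma$. In particular, $\nu^\ast(\vp)$ is additive in $\nu$. A set is \emph{$\sigma$-thick} if it meets every Borel set of positive $\sigma$-measure.

We write $\alpha\preceq\beta$ if $\alpha(w)\le\beta(w)$ for all $w\in\W$, or equivalently for all $w\in\Px$. The \emph{representing measures} for $x$ form the convex set $\M_x:=\{\mu\colon\mu\preceq\vx\}$. Each of them satisfies $\mu(B)\le R_1^B(x)\le 1$ for all Borel sets $B$. The following facts are standard.

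\begin{itemize}
\item[(B1)] The extreme points of $\M_x$ are the measures $\vx^A$ with $A$ a finely closed Borel set. Such a set $A$ carries $\vx^A$ and $\hat\ve_x^A$. Moreover, $\vx^A=\vx$ if $x\in A$, and $\vx^A=\hat\ve_x^A$ if $x\notin A$ \cite[Section 1]{HN1}, \cite[VI.4.6]{BH}.
\item[(B2)] There is a Hunt process which, started at $x$, has distribution $\vx^A$ at the entry time and $\hat\ve_x^A$ at the hitting time of a Borel set $A$ \cite[IV.8.1, VI.3.14]{BH}. By the strong Markov property,
\begin{equation}\label{tower}
 \vx^A=\int\ve_y^A\,d\vx^B(y)\qquad\text{for Borel sets }A\subset B.
\end{equation}
\item[(B3)] Let $\psi,\psi_m\ge0$ be upper semicontinuous and majorized by members of $\Px$. If $\psi$ is continuous, then $R_\psi\in\Px$. If $\psi_m\downarrow\psi$, then $R_{\psi_m}\downarrow R_\psi$ \cite[Proposition 3.4]{HN1}. So $R_\psi$ is a decreasing limit of members of $\Px$.
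\item[(B4)] For $V\in\U_c$ and Borel $f\ge0$, the function $y\mapsto\ve_y^{V^c}(f)$ is lower semicontinuous on $V$ (see \cite[Section 2]{HN2}).
\item[(B5)] If $w,v_1,v_2\in\W$ and $w\le v_1+v_2$, then $w=w_1+w_2$ with $w_i\in\W$ and $w_i\le v_i$.
\end{itemize}

We fix $p_n\in\Px$, $p_n\le2^{-n}$, $n\ge1$, which separate the finite measures on $X$, and put $p:=\sum_n p_n\in\Px$.

A set $T$ is \emph{totally thin} if $\hat\ve_y^T\ne\ve_y$ for every $y$. It is then finely closed and contained in a totally thin Borel set. Countable unions of such sets are \emph{semipolar}. A point $y$ is \emph{polar} if $\hat R_1^{\{y\}}=0$, and then $R_1^{\{y\}}(x)=0$ for all $x\neq y$. Let
\[
 Y:=\{y\in X\colon y\text{ is not polar}\},
\]
and let $X_0$ be a countable dense subset of $X$. Every $y\in Y$ satisfies $R_1^{\{y\}}(x)>0$ for some $x\in X_0$, and outside $X_0$ this property characterizes $Y$. By (B3), $y\mapsto R_1^{\{y\}}(x)$ is upper semicontinuous. Hence $Y$ is a Borel set.

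We shall count visits as in \cite[Section 4]{HN2}.

\begin{lemma}\label{count}
Let $B$ be a finely closed Borel set with $\hat R_1^B\le\eta<1$ on $B$, and let $x\in X$. There is a measure $\sigma$ with $\|\sigma\|\le1/(1-\eta)$ such that $R_1^E(x)\le\sigma(E)$ for all Borel sets $E\subset B$.
\end{lemma}

\begin{proof}
Start the process at $x$. Let $S_0$ be the entry time of $B$ and $S_{k+1}$ the first hitting time of $B$ after $S_k$. By (B1) and the strong Markov property, $S_k$ is finite with probability at most $\eta^k$. So, almost surely, every visit to $B$ occurs at one of the times $S_k$. Take for $\sigma$ the sum of the distributions of the process at these times.
\end{proof}

The next statement is a pointwise form of a known domination property of semipolar sets \cite{Ha}.

\begin{lemma}\label{semi}
Let $S$ be a countable union of totally thin Borel sets and $x\in X$. There is a finite measure $\sigma$ such that $1_S\mu\ll\sigma$ for all $\mu\in\M_x$.
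\end{lemma}

\begin{proof}
If $T$ is a totally thin Borel set, then $\hat R_p^T<p$, by the choice of $p$. So $T$ is the union of the finely closed Borel sets $B:=T\cap\{\hat R_p^T\le a\}\cap\{p\ge b\}$, where $0<a<b$ are rational. On $B$ we have $\hat R_1^B\le\hat R_p^T/b\le a/b$. Since $\mu(E)\le R_1^E(x)$, a weighted sum of the measures given by Lemma \ref{count} has the required property.
\end{proof}

\begin{lemma}\label{sep}
Every set $A\subset Y$ contains a countable set $D$ such that $\sup\{R_1^F\colon F\subset D\text{ finite}\}=1$ on $A$.
\end{lemma}

\begin{proof}
Let $w:=\sup\{\hat R_1^F\colon F\subset A\text{ finite}\}$. By the Lindel\"of property, the finite subsets of some countable set $D'\subset A$ yield the same supremum. Let $A_n:=A\cap\{w\le1-1/n\}$. By Lemma \ref{count}, $\sum_{y\in F}R_1^{\{y\}}(x)\le n$ for all finite $F\subset A_n$ and all $x$. Letting $x$ run through $X_0$, we see that $A_n$ is countable. Take $D:=D'\cup\bigcup_nA_n$.
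\end{proof}

\section{Nearly hyperharmonic majorants of arbitrary functions}

For every function $\vp\colon X\to[0,\infty]$ and $x\in X$, put
\[
 M_\vp(x):=\sup_{\mu\in\M_x}\mu^\ast(\vp),\qquad
 M'_\vp(x):=\sup_{x\in V\in\U_c}(\vx^{V^c})^\ast(\vp).
\]
Both operations commute with increasing limits. A function $u\ge0$ is \emph{nearly hyperharmonic} if $M'_u\le u$. The infimum $N_\vp$ of all nearly hyperharmonic majorants of $\vp$ is again such a majorant. We shall use the following results of Hansen and Netuka, (\ref{ext}) and (\ref{univ}) from \cite[Proposition 2.3]{HN1} and (\ref{borel}) from \cite[Theorem 1.1]{HN2}:
\begin{align}
 \nu^\ast(\vp)&\le\vp(x)\vee M'_\vp(x)&&\text{for all $\vp$ and all extreme $\nu\in\M_x$},\label{ext}\\
 M_\vp&=\vp\vee M'_\vp&&\text{if $\vp$ is universally measurable},\label{univ}\\
 R_\vp&=N_\vp&&\text{if $\vp$ is Borel measurable}.\label{borel}
\end{align}

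\begin{lemma}\label{glue}
Let $\vp\ge0$. Let $\kappa_n$ be kernels on $X$ and $g_n\ge0$ Borel functions such that $\kappa_n(y,\cdot)\in\M_y$ and $g_n(y)\le\kappa_n(y,\cdot)^\ast(\vp)$ for all $y$ and $n$. Then $M_{\vp\vee\sup_ng_n}=M_\vp$.
\end{lemma}

\begin{proof}
By induction and monotone convergence, it suffices to consider one pair $\kappa,g$. Let $\mu\in\M_x$, let $f$ be a $\mu$-envelope of $\vp$, and put $B:=\{g>f\}$. Then $\mu':=1_{B^c}\mu+(1_B\mu)\kappa\in\M_x$. Every Borel function $h\ge\vp$ satisfies
\[
 \mu'(h)\ge\mu(1_{B^c}f)+\mu(1_Bg)=\mu(f\vee g)\ge\mu^\ast(\vp\vee g).
\]
Hence $\mu^\ast(\vp\vee g)\le M_\vp(x)$.
\end{proof}

\begin{proposition}\label{sandwich}
For every $\vp\ge0$, the function $M'_\vp$ is lower semicontinuous and
\[
 \vp\vee M'_\vp\le\vp\vee\hat N_\vp=N_\vp\le M_\vp\le R_\vp.
\]
\end{proposition}

\begin{proof}
Let $V\in\U_c$, let $(y_n)$ be dense in $V$, and put $\sigma:=\sum_n2^{-n}\ve_{y_n}^{V^c}$. By (B4), $\ve_y^{V^c}\ll\sigma$ for all $y\in V$. Applying (B4) to a $\sigma$-envelope of $\vp$, we see that $g_V(y):=1_V(y)(\ve_y^{V^c})^\ast(\vp)$ is lower semicontinuous. So $M'_\vp=\sup_Vg_V$ is lower semicontinuous, and countably many $V$ suffice in this supremum. By Lemma \ref{glue}, $M_{\vp\vee M'_\vp}=M_\vp$.

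Put $\vp_0:=\vp$ and $\vp_{n+1}:=\vp_n\vee M'_{\vp_n}$. Then $\vp_n\le M_{\vp_n}=M_\vp$, and $\sup_n\vp_n$ is nearly hyperharmonic. Thus $N_\vp\le M_\vp$.

Now let $u:=N_\vp$ and $v:=\vp\vee\hat u\le u$. Since $M'_u$ is a lower semicontinuous minorant of $u$, we have $M'_\vp\le M'_v\le M'_u\le\hat u\le v$. So $v$ is nearly hyperharmonic and $v=u$ (this identity is also recalled in \cite[Section 4]{HN2}). The inequality $M_\vp\le R_\vp$ is obvious.
\end{proof}

\begin{proposition}\label{nonpolar}
For every $\vp\ge0$, there is a countable set $D\subset Y$ such that $\vp_0:=\vp1_{(X\setminus Y)\cup D}$ satisfies $M_{\vp_0}=M_\vp$ and $R_{\vp_0}=R_\vp$.
\end{proposition}

\begin{proof}
For rational $t>0$, let $D_t\subset Y\cap\{\vp\ge t\}$ be given by Lemma \ref{sep}, and put $D:=\bigcup_tD_t$. Let $g$ be the supremum of the countably many functions $tR_1^F$, where $F\subset D_t$ is finite. Then $g\ge\vp$ on $Y$, so that $\vp_0\le\vp\le\vp_0\vee g$. Clearly $g\le R_{\vp_0}$, whence $R_\vp=R_{\vp_0}$. Since $tR_1^F(y)\le\ve_y^F(\vp_0)$, Lemma \ref{glue} gives $M_\vp=M_{\vp_0}$.
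\end{proof}

\section{Identity of $M_\vp$ and $N_\vp$}

We ask for which functions
\begin{equation}\label{main}
 M_\vp=N_\vp=\vp\vee\hat N_\vp=\vp\vee M'_\vp.
\end{equation}
By Proposition \ref{sandwich}, this is equivalent to $M_\vp\le\vp\vee M'_\vp$. It implies that $M_\vp$ is measurable for every $\sigma$-algebra which contains the Borel sets and makes $\vp$ measurable. Here are our two results.

\begin{theorem}\label{zfc}
Let $\vp\colon X\to[0,\infty]$. Suppose that there are a semipolar set $S$ and a universally measurable function $g\ge0$ such that $\vp=g$ on $X\setminus(S\cup Y)$. Then {\rm(\ref{main})} holds. If $g$ is Borel measurable, then also $M_\vp=R_\vp$.
\end{theorem}

\begin{theorem}\label{indep}
{\rm(a)} If ZFC is consistent, then so is ZFC together with the statement that {\rm(\ref{main})} holds for every balayage space $(X,\W)$ and every function $\vp\colon X\to[0,\infty]$.

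{\rm(b)} Assume the continuum hypothesis, and consider classical potential theory on an open ball $X$ in $\mathbb R^d$, $d\ge2$. Then there is a set $A\subset X$ such that $\vp:=1_A$ satisfies $M'_\vp=\hat N_\vp=0$, $N_\vp=\vp$ and $M_\vp=1$.
\end{theorem}

So the measurability assumption in \cite[Theorem 3.1]{HN1} can be neither removed nor shown to be indispensable in ZFC.

\begin{remarks}
1. Formula (\ref{main}) originates in the work of Mertens on strongly supermedian functions (\cite{Me}; see also \cite{BB}). In \cite{HN1} it is proved for functions which are universally measurable up to a \emph{polar} set. The identity with $R_\vp$ was known for functions which are Borel measurable up to a polar set \cite[Theorem 6.2]{HN2}. Theorem \ref{zfc} goes beyond both results. For the heat equation, $\vp$ may be arbitrary on countably many hyperplanes $\{t=t_n\}$. If the polar points form a semipolar set, the theorem applies to every $\vp$.

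2. The plan of the consistency proof is that of Ros{\l}anowski and Shelah \cite{RS}: add a measure for which old thick sets are thick, iterate while preserving outer measure, and reflect. Burke and Miller \cite{BM} used their work to show that, consistently, every non-null set of reals has positive outer measure for the natural measure on some Lebesgue null Cantor set. These results concern one special family of measures, and we need a different forcing. Ours belongs to the class of forcings given by intersections of null ideals, which Zapletal studied \cite{Za}.

3. No set-theoretic assumption allows us to add $R_\vp$ to (\ref{main}) in general. By \cite{Zi}, the unit disc contains a universally null set $A$ of positive Hausdorff dimension. Then $M_{1_A}=1_A$, but $R_{1_A}\ne1_A$, since $A$ is not polar.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{zfc}]
By Proposition \ref{nonpolar}, we may replace $\vp$ by $\vp_0$ and $g$ by $g1_{X\setminus Y}+\vp1_D$. So we may assume that $\vp=g$ outside $S$, and that $S$ is a countable union of totally thin Borel sets. Fix $x$, let $\sigma$ be given by Lemma \ref{semi}, and let $f$ be a $\sigma$-envelope of $\vp$. Then $\psi:=f1_S+g1_{X\setminus S}$ is a universally measurable majorant of $\vp$, and $\mu(\psi)=\mu^\ast(\vp)$ for all $\mu\in\M_x$, including $\mu=\vx$. By (\ref{univ}),
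\[
 M_\vp(x)=M_\psi(x)=\psi(x)\vee M'_\psi(x)=\vp(x)\vee M'_\vp(x).
\]
If $g$ is Borel measurable, then so is $\psi$. In this case (\ref{borel}) yields $R_\vp(x)\le R_\psi(x)=N_\psi(x)\le M_\psi(x)=M_\vp(x)$.
\end{proof}

As a consequence, the characterization of infima of hyperharmonic functions in \cite[Section 6]{HN2} holds without assuming any measurability in advance.

\begin{corollary}
For every nearly hyperharmonic $u\ge0$, the following are equivalent:
{\rm(i)} $u=R_u$;
{\rm(ii)} $u$ is finely upper semicontinuous;
{\rm(iii)} $u$ is finely Borel measurable;
{\rm(iv)} the set $\{\hat u<u\}$ is semipolar.
\end{corollary}

\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (i)$\Rightarrow$(iv) by \cite[VI.5.11]{BH}. Each of (iii) and (iv) implies that $u$ agrees with a Borel function outside a semipolar set (for (iii) see \cite[VI.5.16]{BH}). Then $u=N_u=R_u$, by Theorem \ref{zfc}.
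\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}{\rm(b)}]
We take a Sierpi\'nski set. Let $(E_\xi)_{\xi<\omega_1}$ enumerate the Borel sets of Lebesgue measure zero, and let $(K_\xi)_{\xi<\omega_1}$ enumerate the compact subsets of $X$ of positive measure. Choose $a_\xi\in K_\xi\setminus\bigcup_{\zeta\le\xi}E_\zeta$ and put $A:=\{a_\xi\colon\xi<\omega_1\}$. Then $A$ is thick for Lebesgue measure and meets every null set in a countable set.

The harmonic measures $\vx^{V^c}$, $x\in V$, have no atoms and are singular with respect to Lebesgue measure (\cite{Ok} for $d=2$, \cite{Bo} for $d\ge3$). So $M'_\vp=0$ and $N_\vp=\vp$. Since $A$ has no interior points, $\hat N_\vp=0$. Normalized Lebesgue measure on a small ball centered at $x$ belongs to $\M_x$, and hence $M_\vp(x)=1$.
\end{proof}

The proof of (a) goes through a purely measure-theoretic statement. For a compact metric space $Z$, let $\MM(Z)$ be the compact metrizable space of all measures of mass at most $1$ on $Z$, with the weak topology. The \emph{moments} of a probability $\rho$ on $\MM(Z)$ are the measures
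\[
 m_k(\rho):=\int\nu^k\,d\rho(\nu)\qquad\text{on }Z^k,\quad k\ge1,
\]
where $\nu^k$ is the $k$-fold product of $\nu$. Given a finite measure $\sigma$ on $Z$, we call $\rho$ \emph{$\sigma$-admissible} if $m_k(\rho)\ll\sigma^k$ for all $k$. Consider the following Fubini principle.

\begin{itemize}
\item[(F)] \emph{Let $\sigma$ be a finite measure without atoms on a compact metric space $Z$, let $\rho$ be $\sigma$-admissible, and let $A\subset Z$ be $\sigma$-thick. Then every Borel set in $\MM(Z)$ of positive $\rho$-measure contains a measure $\nu$ such that $A$ is $\nu$-thick.}
\end{itemize}

In Section \ref{random} we show that (F) implies (\ref{main}) for all $\vp$, and in Section \ref{forcing} that (F) is consistent. The maps $m_k$ are weakly continuous, which gives an observation used in both sections.

\begin{lemma}\label{limit}
Let $\rho_n$ be $\sigma$-admissible, and suppose that $(m_k(\rho_n))_n$ is a Cauchy sequence in norm for every $k$. Then every weak cluster point $\rho$ of $(\rho_n)$ satisfies $m_k(\rho)=\lim_nm_k(\rho_n)$ and is $\sigma$-admissible.
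\end{lemma}

\section{Random extreme representing measures}\label{random}

We fix $x\in X$, a finite set $F$, and a totally disconnected compact set $L\subset X\setminus(Y\cup F\cup\{x\})$. Let $Z:=L\cup F$ and
\[
 \M:=\{\nu\in\M_x\colon\nu(X\setminus Z)=0\}.
\]
This is a face of $\M_x$ and a compact convex subset of $\MM(Z)$. The measures in $\M$ have no atoms in $L$. The following refinement of Choquet's theorem is proved in ZFC.

\begin{theorem}\label{choquet}
Let $\nu_0\in\M$ and $0<\ve<1$. There are a finite measure $\sigma\gg\nu_0$ on $Z$ without atoms in $L$ and a $\sigma$-admissible probability $\rho$ on $\M$ such that $\|m_1(\rho)-\nu_0\|\le\ve$ and $\rho$-almost every $\nu$ is a finite convex combination of extreme points of $\M_x$.
\end{theorem}

\begin{remark}
In the classical case, convex combinations of harmonic measures are weak limits of harmonic measures \cite{HN0}. Here we need control of all moments in norm. We obtain it by making $\nu_0$ nearly extreme in one small piece of $L$ after another, by means of an approximate martingale with small increments.
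\end{remark}

For compact $Q\subset Z$ and $\nu\in\M$, we measure the failure of extremality in $Q$ by
\begin{equation}\label{gamma}
 \Gamma_Q(\nu):=\inf\bigl\{q(x)-\nu(q)+\nu(1_Q(p-q))\colon q\in\Px,\ q\le p\bigr\}.
\end{equation}
The function $\Gamma_Q$ is positive, concave and $1$-Lipschitz for the norm. If $Q$ is open in $Z$, the affine functions in (\ref{gamma}) are weakly continuous. By separability of $\C(Z\cup\{x\})$, countably many of them suffice.

\begin{lemma}\label{gammalemma}
Let $\nu\in\M$ and let $Q,Q',O\subset Z$ be compact.
\begin{itemize}
\item[\rm(i)] $\Gamma_{Q\cup Q'}\le\Gamma_Q+\Gamma_{Q'}$.
\item[\rm(ii)] If $\nu(R_p^O)=R_p^O(x)$, then $\Gamma_Q(\nu)\le\nu(Q\setminus O)$.
\item[\rm(iii)] If $\Gamma_Z(\nu)=0$, then $\nu$ is extreme.
\item[\rm(iv)] If $\Gamma_L(\nu)=0$, then $\nu$ is a finite convex combination of extreme points.
\end{itemize}
\end{lemma}

\begin{proof}
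(i) Let $q,q'\le p$ be in $\Px$ and put $r:=R_{q\vee q'}$. Then $r\in\Px$, $r\le p$ and $q+q'\le q\wedge q'+r$. By (B5), $q+q'=w_1+w_2$ with $w_1\le q\wedge q'$ and $w_2\le r$. Hence $w_2\ge q\vee q'$, so that $w_2=r$. As $\nu(w_1)\le w_1(x)$, we get
\[
 r(x)-\nu(r)\le(q+q')(x)-\nu(q+q').
\]
Moreover, $1_{Q\cup Q'}(p-r)\le1_Q(p-q)+1_{Q'}(p-q')$.

(ii) Use (B3) and let $q$ decrease to $R_p^O$.

(iii) Let $\nu=(\nu_1+\nu_2)/2$ with $\nu_i\in\M_x$, and fix $n$ and $\delta>0$. Choose $q\le p$ with $q(x)-\nu(q)+\nu(p-q)<\delta$. By (B5), $q=w+w'$ with $w\le p_n$ and $w'\le p-p_n$. Then $w(x)-\nu(w)+\nu(p_n-w)<\delta$. So the positive numbers $w(x)-\nu_i(w)$ and $\nu_i(p_n-w)$ are less than $2\delta$, and $|\nu_i(p_n)-w(x)|<2\delta$ for $i=1,2$. Hence $\nu_1(p_n)=\nu_2(p_n)$ for all $n$, that is, $\nu_1=\nu_2$.

(iv) By Choquet's theorem, $\nu$ is the barycenter of a probability on the extreme points of $\M$. Sort these points according to the set $G\subset F$ of their atoms. This gives a finite convex combination $\nu=\sum t_G\nu_G$ with $t_G>0$, where $\nu_G$ is the barycenter of the class $G$. By concavity, $\Gamma_L(\nu_G)=0$.

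If $y\in F\setminus G$, then $\nu_G(\{y\})=0$, and $q=0$ shows that $\Gamma_{\{y\}}(\nu_G)=0$. If $y\in G$, every $\vx^A$ in the class $G$, with $A$ as in (B1), satisfies $y\in A$. So $\nu_G(R_p^{\{y\}})=R_p^{\{y\}}(x)$ by (\ref{tower}), and $\Gamma_{\{y\}}(\nu_G)=0$ by (ii). By (i) and (iii), $\nu_G$ is extreme.
\end{proof}

The next lemma stops the process, in addition, on entering a set $O$.

\begin{lemma}\label{stop}
Let $\nu\in\M$ and let $O\subset Z$ be compact. There are measures $\alpha\le\nu$ and $\beta$ such that $\beta$ is carried by $O$, $\alpha\preceq\beta$, and
\[
 \nu':=\nu-\alpha+\beta\in\M,\qquad\nu'(R_p^O)=R_p^O(x).
\]
\end{lemma}

\begin{proof}
The set of all $\nu\in\M$ for which such $\alpha,\beta$ exist is convex. It is weakly closed, because $\|\beta\|\le\|\nu'\|\le1$, the function $R_p^O$ is upper semicontinuous, and $\nu'(R_p^O)\le R_p^O(x)$ for all $\nu'\in\M$. By the Krein--Milman theorem, we may therefore assume that $\nu=\vx^A$ with $A$ as in (B1). Put
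\[
 \nu':=\vx^{A\cup O},\qquad\beta:=1_O\nu',\qquad\alpha:=\int\ve_y^A\,d\beta(y).
\]
Since $1_{X\setminus O}\nu'$ is carried by $A$, (\ref{tower}) gives $\nu=1_{X\setminus O}\nu'+\alpha$. So $\alpha\le\nu$ and $\nu'=\nu-\alpha+\beta\in\M$. Finally, $\nu'(R_p^O)=R_p^O(x)$, again by (\ref{tower}).
\end{proof}

\begin{proposition}\label{split}
Let $\nu\in\M$ and $\delta>0$, and let $Q$ be compact and open in $Z$. Then some convex combination of members of
\[
 H:=\bigl\{\nu'\in\M\colon\Gamma_Q(\nu')<\delta,\ \|\nu'-\nu\|\le2\nu(Q)+2\nu'(Q)\bigr\}
\]
has distance less than $\delta$ from $\nu$ in norm.
\end{proposition}

\begin{proof}
(a) We first show that, for every bounded Borel function $f$ on $Z$,
\begin{equation}\label{dual}
 \sup\nolimits_{\nu'\in H}\nu'(f)\ge\nu(f).
\end{equation}
Approximating from below, we may assume that $f$ is upper semicontinuous. Let $\psi:=f^+$ on $Z$ and $\psi:=0$ elsewhere, and put $u:=R_\psi$ and $\xi:=1_Q\nu$.

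We argue as in \cite[Proposition 3.5]{HN1}. The functional $s(g):=\xi(R_{g^+1_Z})$ is sublinear on $\C(Z)$ and vanishes for $g\le0$. Choose $g_m\in\C(Z)$ with $g_m\downarrow\psi|_Z$. By the Hahn--Banach theorem, there are measures $\xi_m\le s$ on $Z$ with $\xi_m(g_m)=s(g_m)\ge\xi(u)$. They satisfy $\xi_m\preceq\xi$. For a weak cluster point $\xi'$ we obtain $\xi'\preceq\xi$ and
\[
 \xi'(\psi)\ge\xi(u)\ge\xi'(u)\ge\xi'(\psi).
\]
After restriction to $\{\psi>0\}$, the measure $\xi'$ is therefore carried by $B:=\{y\in Z\colon f(y)=u(y)\}$, and $\xi'(f)=\xi(u)\ge\xi(f)$. Hence $\nu_1:=\nu-\xi+\xi'$ satisfies
\[
 \nu_1\in\M,\quad\nu_1(f)\ge\nu(f),\quad\nu_1(Q\setminus B)=0,\quad\|\nu_1-\nu\|\le2\nu(Q).
\]

Choose a compact set $O\subset Q\cap B$ with $\nu_1(Q\setminus O)<\delta$, and let $\nu'=\nu_1-\alpha+\beta$ be given by Lemma \ref{stop}. Then $\alpha(f)\le\alpha(u)\le\beta(u)=\beta(f)$, so that $\nu'(f)\ge\nu(f)$. Further, $\|\nu'-\nu_1\|\le2\|\beta\|\le2\nu'(Q)$. By Lemma \ref{gammalemma}(ii), $\Gamma_Q(\nu')\le\nu'(Q\setminus O)\le\nu_1(Q\setminus O)<\delta$. Thus $\nu'\in H$, and (\ref{dual}) holds.

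(b) We conclude by separation (compare \cite[Chapter XI]{DM}). By the remarks following (\ref{gamma}), $H$ is the union of a sequence of non-empty weakly compact convex sets. Let $H_n$ be the convex hull of the first $n$ of them, which is again weakly compact.

Suppose that the assertion fails. Then $\nu\notin H_n+\{\tau\colon\|\tau\|\le\delta/2\}$. So there is $f_n\in\C(Z)$ with $|f_n|\le1$ and $\nu'(f_n)\le\nu(f_n)-\delta/2$ for all $\nu'\in H_n$. By Mazur's lemma in $L^2(\nu)$, there are convex combinations $h_n$ of $f_n,f_{n+1},\dots$ which converge $\nu$-a.e. Put $f:=\liminf h_n$. By Fatou's lemma, every $\nu'\in H$ satisfies
\[
 \nu'(f)\le\liminf\nu'(h_n)\le\nu(f)-\delta/2,
\]
contradicting (\ref{dual}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{choquet}]
For finitely supported probabilities $\pi,\pi'$ on $\M$, write $\pi\to_\delta\pi'$ if $\int\Phi\,d\pi'\le\int\Phi\,d\pi+\delta$ for every concave function $\Phi$ on $\M$ which is $1$-Lipschitz for the norm. This implies $\|m_1(\pi')-m_1(\pi)\|\le\delta$, and the errors add up along chains.

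(a) Let $Q$ be compact and open in $L$ with $R_1^Q(x)\le\eta$, and let $\delta>0$. Given $\pi$, replace each $\nu$ in its support by a convex combination as in Proposition \ref{split}. We obtain a finitely supported $\pi'$ with $\pi\to_\delta\pi'$ and $\int\Gamma_Q\,d\pi'\le\delta$.

Let $\nu'$ be one of the measures replacing $\nu$, and put $\Delta:=\nu'-\nu$. Since $\nu(Q),\nu'(Q)\le\eta$, we have $\|\Delta\|^2\le8\eta(\nu(Q)+\nu'(Q))$. Telescoping gives
\[
 \Bigl\|(\nu')^k-\nu^k-\sum_{i=1}^k\nu^{i-1}\otimes\Delta\otimes\nu^{k-i}\Bigr\|\le\frac{k^2}2\|\Delta\|^2 .
\]
For fixed $\nu$, the mean of $\Delta$ has norm less than $\delta$. Averaging over $\nu'$ and then over $\nu$, we get
\begin{equation}\label{step}
 \|m_k(\pi')-m_k(\pi)\|\le k\delta+4k^2\eta\bigl(2m_1(\pi)(Q)+\delta\bigr).
\end{equation}

(b) Let $0<\eta<1$. We have $R_1^{\{y\}}(x)=0$ for all $y\in L$. By (B3) and compactness, $L$ is a disjoint union of compact, relatively open sets $Q_1,\dots,Q_r$ with $R_1^{Q_i}(x)\le\eta$. Apply (a) to $Q_1,\dots,Q_r$ in turn, with $\delta:=\eta/r^2$. This gives $\pi=\pi^0,\pi^1,\dots,\pi^r$ with
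\[
 \int\Gamma_{Q_i}\,d\pi^r\le r\delta,\qquad m_1(\pi^{i-1})(Q_i)\le m_1(\pi)(Q_i)+r\delta .
\]
Summing over $i$ and using Lemma \ref{gammalemma}(i) and (\ref{step}), we obtain
\begin{equation}\label{round}
 \pi\to_\eta\pi^r,\qquad\int\Gamma_L\,d\pi^r\le\eta,\qquad\|m_k(\pi^r)-m_k(\pi)\|\le21k^2\eta.
\end{equation}

(c) Let $\rho_0$ be the Dirac measure at $\nu_0$, and let $\rho_n$ arise from $\rho_{n-1}$ by (b) with $\eta=\eta_n:=2^{-n}\ve$. Let $\sigma$ be a convex combination, with strictly positive weights, of the countably many measures in the supports of the $\rho_n$. Then $\sigma$ has no atoms in $L$, and every $\rho_n$ is $\sigma$-admissible. By (\ref{round}) and Lemma \ref{limit}, a weak cluster point $\rho$ of $(\rho_n)$ is $\sigma$-admissible, and $\|m_1(\rho)-\nu_0\|\le\ve$.

Fix $n\ge1$. As $\rho_n$ has finite support, there is a minimum $\Phi$ of finitely many of the affine functions defining $\Gamma_L$ such that $\int\Phi\,d\rho_n\le2\eta_n$. This function is weakly continuous, concave and $1$-Lipschitz. Hence
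\[
 \int\Gamma_L\,d\rho\le\int\Phi\,d\rho\le2\eta_n+\sum_{j>n}\eta_j=3\eta_n .
\]
So $\Gamma_L=0$ $\rho$-a.e., and Lemma \ref{gammalemma}(iv) completes the proof.
\end{proof}

\begin{corollary}\label{Fimplies}
If {\rm(F)} holds, then {\rm(\ref{main})} holds for every balayage space and every function $\vp\ge0$.
\end{corollary}

\begin{proof}
We have to show that $\mu^\ast(\vp)\le\vp(x)\vee M'_\vp(x)$ for all $x\in X$ and $\mu\in\M_x$. By truncation and scaling, we may assume that $\vp\le1$. By Proposition \ref{nonpolar}, we may also assume that $\vp$ vanishes on $Y$ outside a countable set $D$.

Let $0<\ve<1$. Since $X$ has a countable base of sets with $\mu$-null boundaries, $\mu$ is carried by a totally disconnected Borel set. So we can choose a finite set $F\subset D\cup\{x\}$ and a totally disconnected compact set $L\subset X\setminus(Y\cup F\cup\{x\})$ such that $\nu_0:=1_{L\cup F}\,\mu$ satisfies $\nu_0^\ast(\vp)\ge\mu^\ast(\vp)-\ve$. Take $\sigma$ and $\rho$ from Theorem \ref{choquet}. Let $f\le1$ be a $\sigma$-envelope of $\vp$ with $f=\vp$ on $F$. Then $A:=L\cap\{\vp>f-\ve\}$ is $1_L\sigma$-thick.

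Since $\int\nu(f)\,d\rho(\nu)\ge\nu_0(f)-\ve$, there is a compact set $K\subset\M$ with $\rho(K)>0$ such that every $\nu\in K$ satisfies $\nu(f)\ge\nu_0(f)-\ve$ and is a finite convex combination of extreme points. The map $\nu\mapsto1_L\nu$ is continuous on $\M$ and sends $\rho$ to a $1_L\sigma$-admissible probability. By (F), there is $\nu\in K$ such that $A$ is $1_L\nu$-thick. Then every Borel majorant of $\vp$ is $\ge f-\ve$ $\nu$-a.e. Using (\ref{ext}), we conclude that
\[
 \vp(x)\vee M'_\vp(x)\ge\nu^\ast(\vp)\ge\nu(f)-\ve\ge\mu^\ast(\vp)-3\ve.\qedhere
\]
\end{proof}

\section{Consistency of the Fubini principle}\label{forcing}

Together with Corollary \ref{Fimplies}, the following result proves Theorem \ref{indep}(a).

\begin{theorem}\label{consistent}
If ZFC is consistent, then so is ZFC together with {\rm(F)}.
\end{theorem}

By the isomorphism theorem for measures \cite[17.41]{Ke}, it suffices to obtain (F) for the Cantor space $\Omega:=2^\omega$ with its usual measure $\lambda$. We write $\MM:=\MM(\Omega)$, and ``admissible'' means $\lambda$-admissible. Borel sets and measures are reinterpreted in forcing extensions by their codes. For $C\subset\MM\times\Omega$, the sections are denoted by $C_\nu\subset\Omega$ and $C^y\subset\MM$.

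We first state the iteration theorem that we need. Let $\mathcal S$ be the set of all sequences $f=(f(i))_{i<\omega}$ of clopen subsets of $\Omega$ with $\lambda(f(i))\le2^{-i}$. Write $f\sqsubseteq_nz$ if $z\notin f(i)$ for all $i\ge n$. Below, $\NN$ denotes a countable elementary submodel of $H(\chi)$, $\chi$ large, containing the forcing in question. A point $z$ is \emph{random} over $\NN$ if it lies in no Borel null set coded in $\NN$. Equivalently, every $f\in\mathcal S\cap\NN$ satisfies $f\sqsubseteq_nz$ for some $n$.

A forcing \emph{preserves $\sqsubseteq$} if the following holds. Let $z$ be random over $\NN$. Let $\NN$ contain names $\dot f_1,\dots,\dot f_l$ for members of $\mathcal S$, sequences $f_1^\ast,\dots,f_l^\ast\in\mathcal S$, and a decreasing sequence of conditions $(a_j)$ such that $a_j$ forces $\dot f_r(i)=f_r^\ast(i)$ for $i<j$ and $r\le l$. Then some $\NN$-generic condition below $a_0$ forces that $z$ is random over $\NN[\dot G]$ and that $f_r^\ast\sqsubseteq_nz$ implies $\dot f_r\sqsubseteq_nz$, for all $r$ and $n$.

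Such forcings are proper. By Shelah's preservation theorem, \emph{a countable support iteration of forcings preserving $\sqsubseteq$ preserves $\sqsubseteq$} (\cite{Go}, \cite[Theorem 6.1.13]{BJ}, \cite[Theorem 6.3]{KS}). The following consequence is well known.

\begin{lemma}\label{thick}
Let $\nu\in\MM$ and let $A$ be $\nu$-thick. Then $A$ remains $\nu$-thick after any forcing which preserves $\sqsubseteq$.
\end{lemma}

\begin{proof}
A set which is not $\lambda$-null contains a random point over every $\NN$, and hence cannot be forced to be null. We may assume that $\|\nu\|=1$. Then $A^\omega$ is $\nu^\omega$-thick \cite[254L]{Fr}. Choose a Borel map $\theta\colon\Omega\to\Omega^\omega$ sending $\lambda$ to $\nu^\omega$. The set $\theta^{-1}(A^\omega)$ is not $\lambda$-null. If $\nu^\ast(A)<1$ in the extension, then $A^\omega$, and hence $\theta^{-1}(A^\omega)$, would become null.
\end{proof}

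Let $\QQ$ be the set of all compact $K\subset\MM$ which carry an admissible probability, ordered by inclusion. Normalized restrictions of admissible probabilities are admissible. Therefore
\begin{equation}\label{positive}
 \text{if $\rho$ is admissible, $B$ is Borel and $\rho(B)>0$, then $B$ contains a condition.}
\end{equation}
So the conditions of small diameter are dense, and the members of a generic filter have exactly one common point $\dot\nu\in\MM$. By absoluteness, a condition contained in a Borel set $B$ forces $\dot\nu\in B$. Also by (\ref{positive}), finitely many conditions covering $K\in\QQ$ are predense below $K$.

\begin{proposition}\label{fusion}
Let $\rho$ be admissible and carried by $K\in\QQ$. Let $D_1,D_2,\dots$ be open dense subsets of $\QQ$, let $C\subset\MM\times\Omega$ be compact, and let $n\ge1$, $\ve>0$. There are a condition $K'\subset K$ and an admissible $\rho'$ carried by $K'$ such that
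\begin{itemize}
\item[\rm(i)] for every $j$, finitely many pairwise disjoint members of $D_j$ cover $K'$;
\item[\rm(ii)] $\|m_k(\rho')-m_k(\rho)\|<\ve$ for $k\le n$;
\item[\rm(iii)] $\int(\rho(C^y)-\rho'(C^y))^+\,d\lambda(y)<\ve$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For admissible $\tau$, identify the moments with their densities and put
\[
 T_n(\tau):=\bigl(y\mapsto\tau(C^y),\,m_1(\tau),\dots,m_n(\tau)\bigr)\in L^1(\lambda)\times\prod_{k=1}^nL^1(\lambda^k),
\]
where the product has the sum norm. Let $D$ be open dense. Let $\mathcal T$ be the convex set of all admissible $\tau$ carried by a finite union of members of $D$ contained in $K$. We claim that $T_n(\rho)$ lies in the norm closure of $T_n(\mathcal T)$.

Otherwise the Hahn--Banach theorem yields bounded Borel functions $f_0,\dots,f_n$ and $c\in\mathbb R$ such that the bounded Borel function
\[
 \Phi(\nu):=\lambda(f_01_{C_\nu})+\sum_{k=1}^n\nu^k(f_k)
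\]
satisfies $\int\Phi\,d\tau\le c<\int\Phi\,d\rho$ for all $\tau\in\mathcal T$. By (\ref{positive}), the set $K\cap\{\Phi>c\}$ contains a condition, and hence a member of $D$. An admissible $\tau$ carried by this member belongs to $\mathcal T$ and satisfies $\int\Phi\,d\tau>c$, a contradiction.

By inner regularity, each $\tau\in\mathcal T$ is a norm limit of normalized restrictions of $\tau$ to finite unions of \emph{pairwise disjoint} members of $D$ contained in $K$. So the claim also holds with disjoint unions.

(b) Put $K_0:=K$ and $\rho_0:=\rho$. By (a), we can choose successively a disjoint finite union $K_j\subset K_{j-1}$ of members of $D_j$ and an admissible $\rho_j$ carried by $K_j$ such that $\|T_{n+j}(\rho_j)-T_{n+j}(\rho_{j-1})\|<2^{-j}\ve$. Let $\rho'$ be a weak cluster point of $(\rho_j)$. It is carried by $K':=\bigcap_jK_j$ and is admissible by Lemma \ref{limit}. Clearly (i) and (ii) hold. The functions $y\mapsto\rho_j(C^y)$ converge $\lambda$-a.e.\ and in $L^1(\lambda)$. Since $C^y$ is compact, their limit is at most $\rho'(C^y)$. This gives (iii).
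\end{proof}

Let $\dot f$ be a name for a sequence of clopen sets. Suppose that the sets of conditions deciding $\dot f(i)$, $i<\omega$, occur among the $D_j$. Then (i) yields locally constant maps $\nu\mapsto f(\nu)(i)$ on $K'$, each value being forced by some condition, such that $K'$ forces $\dot f=f(\dot\nu)$. We then say that $K'$ \emph{reads} $\dot f$ by $f$.

\begin{proposition}\label{preserve}
The forcing $\QQ$ preserves $\sqsubseteq$.
\end{proposition}

\begin{proof}
Let $\NN$, $z$, $\dot f_r$, $f_r^\ast$, $a_j$ be as in the definition. Call a triple $(K,\rho,C)\in\NN$ a \emph{state} if $K\in\QQ$, $\rho$ is admissible and carried by $K$, $C\subset K\times\Omega$ is compact, and $\rho(C^z)>1/2$. Say that the state \emph{avoids $\dot f$ from $j$ on} if $K$ reads $\dot f$ by some $f$ with $y\notin f(\nu)(i)$ for all $(\nu,y)\in C$ and $i\ge j$.

(a) Working in $\NN$, choose for every $j$ a condition $K_j\subset a_j$ which reads each $\dot f_r$ by some $f_{r,j}$, and an admissible $\rho_j$ carried by $K_j$. Let $C_j$ be the compact set of all $(\nu,y)\in K_j\times\Omega$ such that $y\notin f_{r,j}(\nu)(i)$ for all $r\le l$ and $i\ge j$. By Fubini's theorem,
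\[
 \int(1-\rho_j(C_j^y))\,d\lambda(y)\le l\,2^{1-j}.
\]
So $\rho_j(C_j^y)\to1$ outside a Borel null set in $\NN$, and in particular for $y=z$. Hence there are $j_0$ and a state whose condition lies below $a_{j_0}$ and which avoids every $\dot f_r$ from $j_0$ on.

(b) Let $(K,\rho,C)$ be a state and $n\ge1$. Let $D\in\NN$ be open dense, and let $\dot f\in\NN$ be a name for a member of $\mathcal S$. We claim that there is a state $(K',\rho',C')$ with the following properties:
\begin{itemize}
\item $K'\subset K$, $C'\subset C$, and $\|m_k(\rho')-m_k(\rho)\|<2^{-n}$ for $k\le n$;
\item finitely many members of $D\cap\NN$ cover $K'$;
\item the state avoids $\dot f$ from some index on.
\end{itemize}
Indeed, working in $\NN$, apply Proposition \ref{fusion} for every $j$ with $\ve=2^{-n-j}$, using $D$ and the sets deciding the $\dot f(i)$. We obtain $K_j$ and $\rho_j$, where $K_j$ reads $\dot f$ by some $f_j$. Let $C_j$ be the compact set of all $(\nu,y)\in C$ such that $\nu\in K_j$ and $y\notin f_j(\nu)(i)$ for all $i\ge j$. By (iii) and Fubini's theorem,
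\[
 \int\bigl(\rho(C^y)-\rho_j(C_j^y)\bigr)^+\,d\lambda(y)\le2^{-n-j}+2^{1-j}.
\]
As in (a), the integrand tends to $0$ at $y=z$. So $(K_j,\rho_j,C_j)$ is a state for large $j$, and the claim follows.

(c) Start with the state from (a) and apply (b) for $n=1,2,\dots$, running through all $D$ and $\dot f$ in $\NN$. This gives states $(K_{(n)},\rho_{(n)},C_{(n)})$. By Lemma \ref{limit}, a weak cluster point $\rho$ of $(\rho_{(n)})$ is admissible. The compact sets $C_{(n)}^z$ decrease and $\rho_{(n)}(C_{(n)}^z)>1/2$. Therefore $K:=\bigcap_nC_{(n)}^z$ satisfies $\rho(K)\ge1/2$, and so $K\in\QQ$.

For every open dense $D\in\NN$, the set $D\cap\NN$ is predense below $K$. So $K$ is $\NN$-generic. For each $\dot f\in\NN$, the condition $K$ forces $\dot f\sqsubseteq_jz$ for some $j$. Hence it forces that $z$ is random over $\NN[\dot G]$. Finally, $K\subset a_{j_0}$ forces that $\dot f_r\sqsubseteq_{j_0}z$ and that $\dot f_r(i)=f_r^\ast(i)$ for $i<j_0$. This yields the remaining implication.
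\end{proof}

The next proof is the one in which the moments of all orders are needed.

\begin{proposition}\label{generic}
If $A\subset\Omega$ is $\lambda$-thick, then $\QQ$ forces that $A$ is $\dot\nu$-thick.
\end{proposition}

\begin{proof}
Suppose that $K$ forces $\dot E$ to be a compact set disjoint from $A$ with $\dot\nu(\dot E)>0$. Write $\dot E$ as the intersection of a sequence of clopen sets, and shrink $K$ so that it reads this sequence. We obtain a compact set $C\subset K\times\Omega$ such that $K$ forces $\dot E=C_{\dot\nu}$. Let $\rho$ be admissible and carried by $K$. By (\ref{positive}), $\nu(C_\nu)>0$ for $\rho$-a.e.\ $\nu$.

The measure $d\nu(y)\,d\rho(\nu)$ on $K\times\Omega$ has marginal $m:=m_1(\rho)\ll\lambda$ on $\Omega$. Disintegrate it as $d\rho_y(\nu)\,dm(y)$, with probabilities $\rho_y$ on $K$. For every $k$,
\[
 \int\ve_y\otimes m_k(\rho_y)\,dm(y)=m_{k+1}(\rho)\ll\lambda^{k+1}.
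\]
By uniqueness of disintegrations, $m_k(\rho_y)\ll\lambda^k$ for $m$-a.e.\ $y$. So $\rho_y$ is admissible for $m$-a.e.\ $y$. Moreover,
\[
 \int\rho_y(C^y)\,dm(y)=\int\nu(C_\nu)\,d\rho(\nu)>0.
\]
Since $m\ll\lambda$ and $A$ is $\lambda$-thick, there is $y\in A$ such that $\rho_y$ is admissible and $\rho_y(C^y)>0$. Then $C^y\subset K$ is a condition which forces $y\in\dot E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consistent}]
Over a model $\VV$ of the continuum hypothesis, iterate $\QQ$ with countable support $\omega_2$ times. Let $\mathbb P_\alpha$ be the initial segments, $\VV_\alpha$ the corresponding extensions, and $\nu_\beta\in\VV_{\beta+1}$ the generic measures.

The iterands are proper and have the size of the continuum. So the following standard facts apply \cite{Go}, \cite[Chapter III]{Sh}. The forcing $\mathbb P_{\omega_2}$ has the $\aleph_2$-chain condition, and $\VV_\alpha$ satisfies the continuum hypothesis for $\alpha<\omega_2$. No new reals appear at stages of uncountable cofinality. For $\alpha<\beta$, the model $\VV_\beta$ is an extension of $\VV_\alpha$ by a countable support iteration of $\QQ$. By Proposition \ref{preserve}, Lemma \ref{thick} applies to all these extensions.

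In $\VV_{\omega_2}$, let $A$ be $\lambda$-thick, and let $B$ be a Borel set of positive measure for an admissible probability. By (\ref{positive}), $B$ contains a condition $K$. Let $\dot A$ be a name for $A$ which is forced to be thick.

For every $\gamma<\omega_2$, fix $\aleph_1$ names enumerating the points of $\Omega$ and the codes of compact sets of positive measure in $\VV_\gamma$. For each name of a point, fix a maximal antichain deciding its membership in $\dot A$. For each name of a compact set, fix a name for one of its points in $\dot A$. By the chain condition, all these objects involve only $\mathbb P_{\gamma'}$ for some $\gamma'<\omega_2$. There are arbitrarily large $\alpha<\omega_2$ of cofinality $\omega_1$ which are closed under $\gamma\mapsto\gamma'$. For each of them, $A_\alpha:=A\cap\VV_\alpha$ belongs to $\VV_\alpha$ and is $\lambda$-thick there.

Choose such an $\alpha$ so large that $K$, an admissible probability on $K$ and the densities of its moments are coded in $\VV_\alpha$. Then $K$ is a condition of $\QQ$ in every $\VV_\beta$ with $\beta\ge\alpha$. Since supports are countable, genericity yields $\beta\ge\alpha$ with $\nu_\beta\in K$. By Lemma \ref{thick}, $A_\alpha$ is $\lambda$-thick in $\VV_\beta$. By Proposition \ref{generic}, it is $\nu_\beta$-thick in $\VV_{\beta+1}$. By Lemma \ref{thick} again, it is $\nu_\beta$-thick in $\VV_{\omega_2}$. So $A$ is $\nu_\beta$-thick, and $\nu_\beta\in B$.
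\end{proof}

\section{Application to Jensen measures}

Now let $(X,\W)$ be a harmonic space. A \emph{Jensen measure} for $x$ is a measure $\mu$ with compact support such that $\mu(w)\le w(x)$ for all hyperharmonic functions $w$ on $X$, of arbitrary sign. Let $\J_x$ be the set of these measures. For locally lower bounded $\vp$, put
\[
 J_\vp(x):=\sup\{\mu^\ast(\vp)\colon\mu\in\J_x\}.
\]
The definitions of $M'_\vp$ and of near hyperharmonicity carry over to such functions. Since $\J_x$ contains $\vx$ and the harmonic measures and is contained in $\M_x$, we have $\vp\vee M'_\vp\le J_\vp\le M_\vp$ for $\vp\ge0$. This gives the following extension of \cite[Theorem 4.1]{HN1}.

\begin{theorem}
Let $\vp\colon X\to[0,\infty]$. If $\vp$ satisfies the assumption of Theorem \ref{zfc}, or if {\rm(F)} holds, then $J_\vp=N_\vp=\vp\vee\hat N_\vp=\vp\vee M'_\vp$.
\end{theorem}

\begin{corollary}\label{signed}
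Assume {\rm(F)}, and suppose that the space is elliptic and that constants are harmonic. Then, for every locally lower bounded function $\vp$, we have $J_\vp=\vp\vee M'_\vp$, and this is the least nearly hyperharmonic majorant of $\vp$.
\end{corollary}

\begin{proof}
Let $U_n\in\U_c$ with $U_n\uparrow X$. On $U_n$, let $v_n$ be defined like $\vp\vee M'_\vp$, using only sets $V$ with $\overline V\subset U_n$. Apply Corollary \ref{Fimplies} to the harmonic space $U_n$ and the function $\vp-\inf\vp(U_n)$ (we may assume that this infimum is finite). It shows that $v_n$ is nearly hyperharmonic on $U_n$ and that $\mu^\ast(\vp)\le v_n(x)$ for every Jensen measure $\mu$ for $x$ with respect to $U_n$. By ellipticity, every $\mu\in\J_x$ is such a measure for some $n$ \cite{HNJ}. Since $v_n\uparrow\vp\vee M'_\vp$, both assertions follow.
\end{proof}

For universally measurable functions on open sets in $\mathbb R^d$, the formula $J_\vp=\vp\vee M'_\vp$ is the theorem of Cole and Ransford \cite[Theorem 1.3]{CR}.

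\begin{corollary}
In classical potential theory on an open ball in $\mathbb R^d$, $d\ge2$, each of the following statements is independent of ZFC, provided ZFC is consistent.
\begin{itemize}
\item[\rm(i)] $J_\vp=\vp\vee M'_\vp$ for every locally lower bounded function $\vp$.
\item[\rm(ii)] $\mu^\ast(u)\le u(x)$ for all nearly hyperharmonic $u$, all $x$ and all $\mu\in\J_x$.
\item[\rm(iii)] Every set which is null for all harmonic measures is Lebesgue null.
\end{itemize}
\end{corollary}

\begin{proof}
By Corollary \ref{signed}, (F) implies (i), and clearly (i) implies (ii). To see that (ii) implies (iii), let $A$ be null for all harmonic measures, and apply (ii) to $u:=1_{A\setminus\{x\}}$ and the volume means over balls centered at $x$. Under the continuum hypothesis, the set constructed for Theorem \ref{indep}(b) violates (iii).
\end{proof}

\begin{remark}
We do not know whether the continuum hypothesis yields a counterexample to (\ref{main}) in \emph{every} balayage space whose polar points do not form a semipolar set. In all other balayage spaces, Theorem \ref{zfc} proves (\ref{main}) for every $\vp$.
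\end{remark}

\end{document}
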